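\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\dvol}{\,d\mathrm{vol}}
\title{Heat invariants and the dilation of a Gaussian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Polterovich's formula, which expresses the heat
invariants of a Riemannian manifold through the Laplacian and the distance
function. The formula is obtained by a change of variable in a Gaussian
integral. No resolvents, commutation relations or summation identities
are needed.
\end{abstract}
\maketitle

\section{Introduction and main result}

\subsection{Heat invariants}
Throughout the paper $M$ is a Riemannian manifold of dimension $d$ with
empty boundary, $\Delta=-\operatorname{div}\operatorname{grad}$ is its
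{\it Laplacian}, and $K(t,x,y)$ is the {\it heat kernel}, that is, the
kernel of $e^{-t\Delta}$. (For non-compact $M$ we take the minimal heat
kernel.) The {\it heat invariants} $a_n(x)$ are defined by the expansion
$$
K(t,x,x)\sim\sum_{n=0}^\infty a_n(x)\,t^{n-d/2},\qquad t\to0+,
$$
which goes back to Minakshisundaram and Pleijel ([MP]).

The first few $a_n$ are classical (see [G]). A closed formula valid for
all $n$ was found by Polterovich ([P1]). It was later extended to vector
bundles ([P2]) and applied to spheres ([P3]) and to K\"ahler manifolds
([LX]). Weingart ([W]) gave a second, shorter proof and showed that the
sum in the formula can be shortened. The purpose of this paper is to give
a still simpler proof.

\subsection{Main result}
We write $\rho_x(y)$ for the distance from $x$ to $y$. The function
$\rho_x^2$ is smooth near $x$. For real $a$, the binomial coefficient
$\binom ak$ is the coefficient of $s^k$ in the Taylor series of $(1+s)^a$.

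\begin{theorem}[{[P1], [W]}]
\label{main}
For every $x\in M$ and all integers $N\ge n\ge0$,
\begin{equation}
\label{formula}
a_n(x)=(4\pi)^{-d/2}(-1)^n\sum_{j=0}^{N}\binom{N+\frac d2}{N-j}
\frac{\Delta^{j+n}(\rho_x^{2j})(x)}{4^j\,j!\,(j+n)!}.
\end{equation}
\end{theorem}

The case $N=3n$ is the main theorem of [P1] (Theorem 1.2.1), where the same
binomial coefficient is written as $\binom{3n+d/2}{j+d/2}$. The range
$N\ge n$ is due to Weingart ([W], Theorem 2.4).

\subsection{Structure of the paper}
The proof in [P1] differentiates the Agmon--Kannai expansion of the
resolvent ([AK]) and reduces the resulting multi-index sums by
combinatorial identities. The proof in [W], which is the closest to ours,
starts by expanding $e^{-t\Delta}f(x)$ in two ways: by Taylor's formula
in $t$, and by the expansion of $K$ near the diagonal. We take this
starting point from [W].

From there Weingart proceeds in three steps. He derives an identity
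intertwining the powers of $\Delta$ with those of the flat Laplacian
$\Delta_0$. He computes $\Delta_0^{k+l}(|y|^{2k}\psi)(0)$, using the
$\mathfrak{sl}_2$ commutation relations and the uniqueness of a
rotation-invariant functional on homogeneous polynomials. Finally, he
solves the resulting linear system by a binomial inversion formula.

None of these steps is needed here. We observe that the numbers
$\Delta^{j+n}(\rho_x^{2j})(x)$, $j=0,1,\dots$, are, up to normalization,
the Gaussian moments of a single polynomial with constant term $a_n(x)$.
A dilation of the Gaussian extracts this constant term. No other
coefficient of the polynomial is computed, and the only integral we
evaluate is $\int e^{-|z|^2}dz=\pi^{d/2}$. The binomial coefficients in
(\ref{formula}) appear directly, as the Taylor coefficients of the dilation
factor $(1+s)^{N+d/2}$.

In section 2.1 we recall the two expansions, and in section 2.2 we carry
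out the dilation. Theorem \ref{main} is proved in section 3.1. Section 4,
which is not used in that proof, treats coordinates that are not normal
and explains the number $3n$.

\section{The heat kernel and Gaussian integrals}

\subsection{Two classical expansions}
Fix $x\in M$. It is well known that $a_n(x)$ depends only on the metric
near $x$ (see [G]), and the same is clear for the right-hand side of
(\ref{formula}). A small ball around $x$ is isometric to a ball in a
closed manifold, so from now on we assume that $M$ is closed.

The only result we quote is the theorem of Minakshisundaram and Pleijel
([MP]; see [BGV], Theorem 2.30), which is the usual source of the existence
of the $a_n$. It states that on a small geodesic ball $B$ centered at $x$
there are smooth functions $u_0,u_1,\dots$ such that, for every integer
$m>d/2$,
\begin{equation}
\label{mp}
K(t,x,y)=t^{-d/2}e^{-\rho_x(y)^2/4t}\sum_{k=0}^m u_k(y)\,t^k+O(t^{m-d/2})
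\end{equation}
as $t\to0+$, uniformly in $y\in B$. Setting $y=x$ gives $u_n(x)=a_n(x)$.
We use nothing else about the $u_k$.

Next, for $f\in C^\infty(M)$ we have
\begin{equation}
\label{time}
\int_M K(t,x,y)f(y)\dvol(y)\sim
\sum_{k=0}^\infty\frac{(-t)^k}{k!}\,\Delta^kf(x),\qquad t\to0+.
\end{equation}
This is Taylor's formula: the $k$-th derivative in $t$ of the left-hand
side is $e^{-t\Delta}(-\Delta)^kf(x)$, which tends to $(-\Delta)^kf(x)$.

\subsection{Dilation of a Gaussian}

\begin{lemma}
\label{dil}
Let $q$ be an even polynomial on $\R^d$ of degree at most $2N$. Then
$$
\pi^{d/2}q(0)=\sum_{j=0}^N\binom{N+\frac d2}{N-j}\frac{(-1)^j}{j!}
\int_{\R^d}|z|^{2j}q(z)\,e^{-|z|^2}dz.
$$
\end{lemma}

\noindent{\bf Proof.}
For $s>-1$ the substitution $w=\sqrt{1+s}\,z$ gives
$$
(1+s)^{N+\frac d2}\int_{\R^d}e^{-s|z|^2}q(z)\,e^{-|z|^2}dz
=\int_{\R^d}(1+s)^N q\Big(\frac{w}{\sqrt{1+s}}\Big)e^{-|w|^2}dw.
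$$
Compare the Taylor coefficients of $s^N$ at $s=0$. On the left, multiplying
the series of $(1+s)^{N+d/2}$ and $e^{-s|z|^2}$, we get the sum in the
lemma. On the right, a monomial of $q$ of degree $2l$ contributes a
multiple of the polynomial $(1+s)^{N-l}$. Hence only the constant term of
$q$ reaches $s^N$, and it contributes $\pi^{d/2}q(0)$. \qed

\section{Heat invariants and Gaussian moments}

\subsection{Proof of Theorem \ref{main}}
Take normal coordinates $y$ on $B$ centered at $x$. Then $\rho_x(y)=|y|$
and $d\mathrm{vol}=\sqrt g\,dy$ with $g(0)=1$. Choose
$\chi\in C_c^\infty(B)$ equal to $1$ near $x$. For $0\le j\le N$ we find
in two ways the coefficient of $t^n$ in the expansion, as $t\to0+$, of
$$
I_j(t)=\int_M K(t,x,y)\Big(\frac{|y|^2}{4t}\Big)^j\chi(y)\dvol(y).
$$
By (\ref{time}) with $f=\chi|y|^{2j}$, this coefficient is
$(-\Delta)^{j+n}(\rho_x^{2j})(x)/\big(4^j(j+n)!\big)$.

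On the other hand, insert (\ref{mp}) with $m\ge n+N+1+d/2$ and substitute
$y=2\sqrt t\,z$. With $v_k=\chi\sqrt g\,u_k\in C_c^\infty(\R^d)$ we obtain
\begin{equation}
\label{scaled}
I_j(t)=2^d\int_{\R^d}|z|^{2j}
\Big(\sum_{k=0}^m t^k\,v_k(2\sqrt t\,z)\Big)e^{-|z|^2}dz+O(t^{n+1}).
\end{equation}
For $k\le n$ replace $v_k$ by its Taylor polynomial of degree $2n-2k$, and
drop the terms with $k>n$. This changes the sum in parentheses by
$O\big(t^{n+1/2}(1+|z|)^{2n+1}\big)$, uniformly in $z\in\R^d$, and so it
changes the integral by $O(t^{n+1/2})$. The sum becomes a polynomial in
$\sqrt t$ and $z$. Denote by $q(z)$ its coefficient of $t^n$. Then $q$ is
the sum over $k\le n$ of the homogeneous Taylor terms of $v_k(2z)$ of
degree $2n-2k$. Thus $q$ is even, does not depend on $j$, and satisfies
$$
\deg q\le 2n\le 2N,\qquad q(0)=v_n(0)=a_n(x).
$$

Equating the two expressions for the coefficient of $t^n$, we have
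\begin{equation}
\label{moments}
\int_{\R^d}|z|^{2j}q(z)\,e^{-|z|^2}dz
=\frac{(-1)^{j+n}\,\Delta^{j+n}(\rho_x^{2j})(x)}{2^d\,4^j\,(j+n)!},
\qquad 0\le j\le N.
\end{equation}
Substituting (\ref{moments}) into Lemma \ref{dil} gives (\ref{formula}).
\qed

\subsection{Remarks}
The polynomial $\sum_j\binom{N+d/2}{N-j}(-r)^j/j!$ is the Laguerre
polynomial $L_N^{(d/2)}(r)$. Lemma \ref{dil} is therefore not a new
identity: it is equivalent to the classical reproducing property of this
polynomial at $r=0$ (see [Sz], section 5.1). For $d=1$ it is familiar in
statistics from Gaussian kernels of higher order ([WS]).

As a check, take $N=n=1$. Formula (\ref{formula}) becomes
$(4\pi)^{d/2}a_1(x)=-\frac18\Delta^2(\rho_x^2)(x)$. In normal coordinates
$\Delta(\rho_x^2)=-2d+\frac23\operatorname{Ric}(y,y)+O(|y|^3)$, so we
recover the known value $\frac16\operatorname{Scal}(x)$.

The Laplacian entered the proof only through (\ref{mp}) and (\ref{time}).
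Both hold for $\Delta+V$ with a smooth real potential $V$, and hence so
does (\ref{formula}). On a circle, with $N=n$, this gives the expression
for the Korteweg--de Vries hierarchy in [P1], Theorem 5.2.1.

\section{Application to arbitrary coordinates}

\subsection{The origin of the number $3n$}
Liu and Xu ([LX], section 1) use the following variant of (\ref{formula}),
which they obtain by repeating the resolvent argument of [P1]. It also
follows from Lemma \ref{dil}. The only difference from section 3.1 is the
degree of $q$.

\begin{theorem}
Let $y$ be any local coordinates centered at $x$ with
$g_{ij}(0)=\delta_{ij}$. If $N\ge3n$, then {\rm(\ref{formula})} holds with
$|y|^{2j}$ in place of $\rho_x^{2j}$.
\end{theorem}

\noindent{\bf Proof.}
Now $\rho_x^2=|y|^2+r(y)$, where $r$ is smooth and $r=O(|y|^3)$. Take the
support of $\chi$ small and cut off $r$ outside it, so that
$r\in C_c^\infty(\R^d)$ and $|r|\le|y|^2/2$. Define $I_j$ and $v_k$ as in
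section 3.1 and put $\varepsilon=\sqrt t$. Then (\ref{scaled}) holds with
the sum in parentheses replaced by
$$
F(\varepsilon,z)=e^{-h(\varepsilon,z)}
\sum_{k=0}^m\varepsilon^{2k}v_k(2\varepsilon z),
$$
where
$$
h(\varepsilon,z)=\frac{r(2\varepsilon z)}{4\varepsilon^2}
=\int_0^1(1-\theta)\sum_{a,b=1}^d
(\partial_a\partial_b r)(2\theta\varepsilon z)\,z_az_b\,d\theta.
$$
The function $h$ is smooth, $|h|\le|z|^2/2$, and
$|\partial_\varepsilon^ih|\le C_i|z|^{i+2}$. So for $|\varepsilon|\le1$
each $\varepsilon$-derivative of $F$ is bounded by a polynomial in $|z|$
times $e^{|z|^2/2}$. Taylor's formula for $F$ in $\varepsilon$ may
therefore be integrated against $|z|^{2j}e^{-|z|^2}$. This gives
(\ref{moments}) with $|y|^{2j}$ in place of $\rho_x^{2j}$, where $q(z)$ is
the Taylor coefficient of $\varepsilon^{2n}$ in $F$.

We have $h(0,z)=0$, and for $i\ge1$ the coefficient of $\varepsilon^i$ in
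$h$ is a polynomial in $z$ of degree at most $i+2\le3i$. The coefficient of
$\varepsilon^i$ in the sum over $k$ has degree at most $i$. Hence $q$ is a
polynomial of degree at most $6n\le2N$. It is even because
$F(-\varepsilon,-z)=F(\varepsilon,z)$, and $q(0)=a_n(x)$ because
$h(\varepsilon,0)=0$. It remains to apply Lemma \ref{dil}. \qed

\section*{References}

\noindent [AK] S. Agmon, Y. Kannai, On the asymptotic behavior of spectral
functions and resolvent kernels of elliptic operators, Israel J. Math. 5
(1967), 1--30.

\smallskip

\noindent [BGV] N. Berline, E. Getzler, M. Vergne, Heat kernels and Dirac
operators, Springer-Verlag, 1992.

\smallskip

\noindent [G] P. Gilkey, The spectral geometry of a Riemannian manifold,
J. Diff. Geom. 10 (1975), 601--618.

\smallskip

\noindent [LX] K. Liu, H. Xu, Heat kernel coefficients on K\"ahler
manifolds, arXiv:1311.5510 (2013).

\smallskip

\noindent [MP] S. Minakshisundaram, \AA. Pleijel, Some properties of the
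eigenfunctions of the Laplace-operator on Riemannian manifolds, Canadian
J. Math. 1 (1949), 242--256.

\smallskip

\noindent [P1] I. Polterovich, Heat invariants of Riemannian manifolds,
Israel J. Math. 119 (2000), 239--252; arXiv:math/9905073.

\smallskip

\noindent [P2] I. Polterovich, Heat kernel asymptotics for Laplace type
operators and matrix KdV hierarchy, arXiv:math/0010057 (2000).

\smallskip

\noindent [P3] I. Polterovich, Combinatorics of the heat trace on spheres,
arXiv:math/0105072 (2001).

\smallskip

\noindent [Sz] G. Szeg\H{o}, Orthogonal polynomials, 4th ed., Amer. Math.
Soc., 1975.

\smallskip

\noindent [W] G. Weingart, A characterization of the heat kernel
coefficients, arXiv:math/0105144 (2001).

\smallskip

\noindent [WS] M.P. Wand, W.R. Schucany, Gaussian-based kernels, Canadian
J. Statist. 18 (1990), 197--204.

\end{document}
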